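\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\bbq}{\mathbb{Q}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\fp}{\mathfrak{p}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}


\begin{document}

\title[A short proof of Larsen's conjecture for elliptic curves]
{A short proof of Larsen's conjecture for elliptic curves over number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that an elliptic curve over a number field $K$ has infinite rank over the fixed field of any topologically finitely generated subgroup of $\Gal(\Kbar/K)$. This was proved by Choi and Im for curves over $\bbq$ of analytic rank at most~$1$, and then by Im and Larsen in general. We construct points by the coloring method of Im and Larsen, and we replace the rest of their argument by changing the sign of one square root.
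\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be an elliptic curve over a number field $K$, and write $G_K=\Gal(\Kbar/K)$. The rank of $E$ over a field $F\supseteq K$ is the dimension of $E(F)\otimes\bbq$. It is finite when $F$ is a number field, by the Mordell-Weil theorem, and infinite when $F=\Kbar$. Frey and Jarden \cite{FJ74} showed that it stays infinite over the fixed field of $r$ elements of $G_K$, provided that the $r$-tuple avoids a set of Haar measure zero. Larsen predicted that there are no exceptional tuples.

\begin{conjecture}[\cite{La03}]\label{conj:Larsen}
An elliptic curve over a number field $K$ has infinite rank over the subfield of $\Kbar$ fixed by any finitely many elements of $G_K$.
\end{conjecture}

The case of one automorphism was settled geometrically by Im and Larsen \cite{IL08}, and was studied with Heegner points by Im \cite{Im07} and by Breuer and Im \cite{BI08}. For any number of automorphisms, T.~and V.~Dokchitser \cite{DD09} deduced the case $K=\bbq$ from the Birch and Swinnerton-Dyer conjecture. Im and Larsen \cite{IL13} brought in the Hales-Jewett theorem, and with it treated the curves $y^2=(x-a_1)\cdots(x-a_4)$ with all $a_i\in K$. Choi and Im \cite[Theorem~1.1]{CI25} proved the conjecture for $E/\bbq$ of analytic rank at most~$1$. Their proof uses modularity, the Gross-Zagier formula, nonvanishing theorems for quadratic twists and Serre's open image theorem.

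The work closest to ours is \cite{IL25}, where Im and Larsen prove the conjecture for all elliptic curves, even over finitely generated fields of characteristic zero. They apply the method of \cite{IL13} over a finite extension and take traces. The main difficulty is then to show that the traces span a space of infinite dimension. For this they use the Chebotarev density theorem, the Riemann hypothesis for curves over finite fields, and a structure theorem for points over the compositum of all extensions of bounded degree, which in turn rests on theorems of Serre on $\ell$-adic representations.

The purpose of this paper is to prove the following theorem without any of these arithmetic tools.

\begin{theorem}\label{main_theorem}
For every elliptic curve $E$ over a number field $K$ and every topologically finitely generated subgroup $G$ of $G_K$, we have
\[\dim_\bbq E(\Kbar^G)\otimes\bbq=\infty.\]
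\end{theorem}

\begin{rmk}
\leavevmode
\begin{enumerate}[\normalfont (a)]
\item The case $K=\bbq$ contains the theorem of Choi and Im, with no condition on the analytic rank. The statement of Theorem~\ref{main_theorem} is known from \cite{IL25}; our contribution is the proof.
\item Apart from basic algebraic number theory, we quote only Northcott's theorem and the fact that torsion points have bounded height. The one combinatorial ingredient, Gallai's theorem, is proved in full.
\item The same argument applies to abelian surfaces over number fields, a case left open in \cite{IL25}. See Remark~\ref{surfaces}.
\end{enumerate}
\end{rmk}

Our strategy is as follows. For a suitable finite Galois extension $L/K$, a coloring argument gives points $P_\sigma$, indexed by $\sigma\in\Gal(L/K)$ and quadratic over $L$, which are permuted by $G$. Their sum $Q$ is fixed by $G$. The construction has a free parameter $t\in L$. Given a number field $M\supseteq L$, we choose $t$ so that some $\tau\in G_M$ negates $P_1$ and fixes every other $P_\sigma$. Then
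\[Q-\tau Q=2P_1,\]
so $Q$ lies outside $E(M)\otimes\bbq$ unless $P_1$ is a torsion point.

The point $Q$ is a variant of the trace used in \cite{IL25}. The choice of a parameter by the Chinese Remainder Theorem also comes from Im and Larsen: they use one prime for each candidate point in \cite[Theorem~8]{IL13}, together with Lemma~\ref{torsion} below, and the conjugates of a split prime in \cite[Section~4]{IL25}. The new step is the automorphism $\tau$, which recovers a single summand from the sum.

Section~\ref{preliminary_lemmas} contains two classical lemmas. We choose $t$ in Section~\ref{construction} and prove Theorem~\ref{main_theorem} in Section~\ref{proof}.

\section{Preliminary lemmas}\label{preliminary_lemmas}

We begin with Gallai's theorem (see \cite[Chapter~2]{GRS90}), for which we give the standard color-focusing proof. If $C$ is a subset of an abelian group $V$, a \emph{copy} of $C$ is a set $a+dC$ with $a\in V$ and $d$ a positive integer. An \emph{$n$-coloring} is a map to a set of $n$ elements, and a set on which it is constant is \emph{monochromatic}.

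\begin{lemma}[Gallai]\label{gallai}
Let $C$ be a non-empty finite subset of an abelian group $V$, and let $n\geq1$. There is a finite set $S\subseteq V$ which contains a monochromatic copy of $C$ for every $n$-coloring of $S$.
\end{lemma}
\begin{proof}
We use induction on $|C|$, the case $|C|=1$ being trivial. After a translation, $C=\{0\}\cup B$ with $|B|=|C|-1\geq 1$. Call an $n$-coloring \emph{bad} if it has no monochromatic copy of $C$. For each $m\geq0$ we construct a finite set $S_m$ with the following property: for every bad coloring of $S_m$, there are $a\in S_m$ and integers $d_0=0$ and $d_1,\ldots,d_m\geq1$ such that the sets $a+d_iB$, $0\leq i\leq m$, are monochromatic subsets of $S_m$ of $m+1$ different colors. Then $S=S_n$ has no bad coloring, as required.

Take $S_0=\{0\}$. Given $S_m$, apply the lemma to $B$ to get a finite set $T$ which contains a monochromatic copy $v+eB$ for every $n^{|S_m|}$-coloring. Since $T$ has only finitely many colorings, we may enlarge it so that $v$ can always be taken in $T$. Put $S_{m+1}=T+S_m$, and let $\chi$ be a bad coloring of this set. Color each $x\in T$ by the function $s\mapsto\chi(x+s)$ on $S_m$. We obtain $v\in T$ and $e\geq1$ such that all points of $v+eB\subseteq T$ give the same function $\chi'$. This is a bad coloring of $S_m$, so it yields $a,d_0,\ldots,d_m$ as above, and
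\[\chi\bigl(v+a+(e+d_i)\beta\bigr)=\chi'(a+d_i\beta)\qquad\text{for }\beta\in B,\ 0\leq i\leq m.\]
Thus the sets $v+a+(e+d_i)B$ are monochromatic of $m+1$ different colors. The point $v+a$ has yet another color, because $\chi$ is bad. Hence $S_{m+1}$ has the required property.
\end{proof}

The second lemma is due to Silverman; see \cite[Proposition~6]{IL13} for its extension to abelian varieties.

\begin{lemma}\label{torsion}
An elliptic curve over a number field $L$ has only finitely many torsion points of degree at most $2$ over $L$.
\end{lemma}
\begin{proof}
The $x$-coordinates of torsion points have bounded absolute height \cite[Theorem~VIII.9.3]{Si09}. By Northcott's theorem \cite[Theorem~VIII.5.11]{Si09}, there are only finitely many algebraic numbers of bounded height and bounded degree.
\end{proof}

\section{Construction of independent square roots for Theorem~\ref{main_theorem}}\label{construction}

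The following lemma supplies the parameter $t$ and the automorphism $\tau$.

\begin{lemma}\label{sign_change}
Let $K\subseteq L\subseteq M$ be number fields with $L/K$ Galois, let $\Gamma=\Gal(L/K)$, and let $S\subseteq L$ be finite. There exists $t\in L$ with the following properties:
\begin{enumerate}[\normalfont (i)]
\item $t+s\neq0$ for all $s\in S$.
\item For each $a\in S$, some $\tau\in G_M$ negates $\sqrt{t+a}$ and fixes $\sqrt{\sigma(t+s)}$ for all $(\sigma,s)\in\Gamma\times S$ other than $(1,a)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Translating $S$, we may assume that $0\notin S$. Infinitely many rational primes split completely in $M$. (Take the minimal polynomial of an algebraic integer generating the Galois closure of $M/\bbq$. Its nonzero values at integers have infinitely many prime divisors, and all but finitely many of these split completely.) Choose distinct such primes $p_a$, one for each $a\in S$, so large that the elements of $S$ and their nonzero differences are units at every prime above $p_a$. Let $\fp_a$ be a prime of $L$ above $p_a$, and let $v_a$ be the normalized valuation of $M$ at a prime above $\fp_a$. Thus $v_a(p_a)=1$.

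By the Chinese Remainder Theorem, there is an algebraic integer $t\in L$ such that, for every $a\in S$, we have $t+a\equiv p_a\pmod{\fp_a^2}$ and $t$ lies in all the other primes of $L$ above $p_a$. Then $v_a(t+a)=1$, which gives (i). For $s\neq a$ we have $v_a(t+s)=0$, since $s-a$ is a unit at $\fp_a$. For $\sigma\neq1$ we have $\sigma^{-1}\fp_a\neq\fp_a$, since $p_a$ splits completely, and so $v_a(\sigma t)>0=v_a(\sigma s)$ for all $s\in S$. Altogether,
\[v_a(\sigma(t+s))=\begin{cases}1&\text{if }(\sigma,s)=(1,a),\\0&\text{otherwise.}\end{cases}\]
Hence $t+a$ is not in the subgroup of $M^*$ generated by the squares and the other numbers $\sigma(t+s)$. By Kummer theory, $\sqrt{t+a}$ is not in the field generated over $M$ by the other square roots. This gives (ii).
\end{proof}

\section{Proof of Theorem~\ref{main_theorem}}\label{proof}

Write $E$ as $y^2=f(x)$ with $f\in K[x]$ a separable cubic. Translating $x$, we may assume that $f(0)\neq0$. Then
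\[f(x)=b^2(1+c_1x)(1+c_2x)(1+c_3x),\]
where $b,c_1,c_2,c_3\in\Kbar^*$ and the $c_i$ are distinct. Put $c_0=0$. The field $L=K(b,c_1,c_2,c_3)$ is Galois over $K$; let $\Gamma$ be its Galois group. For $g\in G_K$ and $\sigma\in\Gamma$, we write $g\sigma$ for $g|_L\circ\sigma$.

Let $g_1,\ldots,g_r$ be topological generators of $G$. Let $S\subseteq L$ be the finite set given by Lemma~\ref{gallai} for $V=L$, $C=\{c_0,c_1,c_2,c_3\}$ and $n=2^{r|\Gamma|}$.

Suppose that $E(\Kbar^G)$ has finite rank. Adjoin to $L$ the coordinates of a maximal independent set of points of $E(\Kbar^G)$, and those of the torsion points in Lemma~\ref{torsion}. This gives a number field $M$ such that
\begin{enumerate}[\normalfont (A)]
\item every point of $E(\Kbar^G)$ has a positive multiple in $E(M)$;
\item every torsion point of $E$ of degree at most $2$ over $L$ lies in $E(M)$.
\end{enumerate}
Choose $t\in L$ by Lemma~\ref{sign_change}.

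\subsection{A point fixed by $G$}

For each $(\sigma,s)\in\Gamma\times S$, fix a square root $u_{\sigma,s}$ of the nonzero number $\sigma(t+s)$. Since $g_j(u_{\sigma,s})$ and $u_{g_j\sigma,s}$ have the same square,
\[g_j(u_{\sigma,s})=\varepsilon_{j,\sigma}(s)\,u_{g_j\sigma,s}\qquad\text{with }\varepsilon_{j,\sigma}(s)=\pm1.\]
Color each $s\in S$ by its array of $r|\Gamma|$ signs $\varepsilon_{j,\sigma}(s)$. By the choice of $S$, there are $a\in L$ and an integer $d\geq1$ such that the four distinct elements $s_i=a+dc_i$ lie in $S$ and have the same color. In particular $a=s_0\in S$. Put
\[w_\sigma=u_{\sigma,s_0}\,u_{\sigma,s_1}\,u_{\sigma,s_2}\,u_{\sigma,s_3}.\]
Four equal signs have product $1$, so $g_j(w_\sigma)=w_{g_j\sigma}$.

Let $z=t+a$. Then
\[z^4f(d/z)=b^2\prod_{i=0}^3(z+dc_i)=b^2\prod_{i=0}^3(t+s_i).\]
Applying $\sigma\in\Gamma$, which fixes $d$ and the coefficients of $f$, we see that
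\[P_\sigma=\left(\frac{d}{\sigma(z)},\ \frac{\sigma(b)\,w_\sigma}{\sigma(z)^2}\right)\]
is a point of $E$. Moreover $g_j(P_\sigma)=P_{g_j\sigma}$. Hence the point
\[Q=\sum_{\sigma\in\Gamma}P_\sigma\]
is fixed by $g_1,\ldots,g_r$. Its stabilizer in $G_K$ is closed, so $Q\in E(\Kbar^G)$.

\subsection{Changing one sign}

By Lemma~\ref{sign_change}, some $\tau\in G_M$ negates $u_{1,a}$ and fixes every other $u_{\sigma,s}$. So $\tau$ negates $w_1$, fixes $w_\sigma$ for $\sigma\neq1$, and fixes $L$ pointwise. It follows that $\tau P_1=-P_1$ and that $\tau P_\sigma=P_\sigma$ for $\sigma\neq1$. Therefore
\[Q-\tau Q=2P_1.\]
By (A), $\tau$ fixes a positive multiple of $Q$, so $P_1$ is a torsion point. It is defined over $L(w_1)$, and $w_1^2\in L$, so (B) gives $P_1\in E(M)$. But $\tau\in G_M$ negates the nonzero $y$-coordinate of $P_1$. This contradiction proves Theorem~\ref{main_theorem}.\qed

\begin{rmk}\label{surfaces}
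The proof applies to any abelian variety $A/K$ that receives, over $\Kbar$, a non-constant morphism $\phi$ from a curve
\[X:\ y^2=(x+c_0)(x+c_1)\cdots(x+c_{2h-1})\]
with the $c_i$ distinct and $c_0=0$. This covers all abelian surfaces, since over $\Kbar$ each is isogenous to a product of elliptic curves or to the Jacobian of a curve of genus~$2$. (Compare \cite[Corollary~10]{IL13}, which requires a finite extension of the ground field.)

The changes are as follows. The map $\phi(x,y)+\phi(x,-y)$ factors through the $x$-line and so is constant. After translating $\phi$, it is zero. Let $L/K$ be a finite Galois extension over which $\phi$ and the $c_i$ are defined, and take $C=\{c_0,\ldots,c_{2h-1}\}$. In place of (B), require $X(M)$ to contain all points of degree at most $2$ over $L$ whose image under $\phi$ is torsion. There are finitely many of these, because $\phi$ has finite fibers and Lemma~\ref{torsion} holds for $A$. Now $w_\sigma$ is a product of $2h$ square roots, and we put
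\[P_\sigma=\phi^\sigma\bigl(\sigma(z)/d,\ w_\sigma/d^h\bigr),\]
where $\phi^\sigma:X^\sigma\to A$ is the conjugate of $\phi$ by $\sigma$. As before, $Q=\sum_\sigma P_\sigma$ is fixed by $G$ and $Q-\tau Q=2P_1$. So $P_1$ is torsion and $w_1\in M$, which contradicts $\tau w_1=-w_1$.
\end{rmk}

\end{document}
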